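\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rz}{{\rm RZ}}
\newcommand{\sep}{\preceq}
\newcommand{\seps}{\prec}

\title{A parity proof of the Liu--Wang criterion for \\
polynomials with only real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The criterion of Liu and Wang gives sign conditions under which
$F=af+\sum_j b_jg_j$ has only real zeros, separated by those of $f$.
We prove it by a parity argument for the difference of two
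zero-counting functions. The argument is the same for any number of
summands, and common or multiple zeros need no special treatment.
It also yields the classical residue test for interlacing and the
theorem of Liu and Wang on pairs of polynomials.
\end{abstract}

\section{Introduction}
\hspace*{\parindent}
Many generating polynomials in combinatorics have only real zeros.
By Newton's inequalities their coefficients are then log-concave and
unimodal (see Stanley~\cite{Sta89} and Brenti~\cite{Bre89}). When the
polynomials are given by a recurrence relation, one usually proves
more by induction, namely that the zeros of each polynomial separate
those of the next. This paper is about the inductive step.

All polynomials below are real. A polynomial is {\it standard} if it
has a positive leading coefficient, and $\rz$ stands for the set of
nonzero polynomials without nonreal zeros. Let $f,g\in\rz$ have zeros
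$r_1\ge r_2\ge\cdots$ and $s_1\ge s_2\ge\cdots$, listed with
multiplicity. We write $g\sep f$ if $\deg f-\deg g\in\{0,1\}$ and
\begin{equation}\label{chain}
r_1\ge s_1\ge r_2\ge s_2\ge\cdots.
\end{equation}
We write $g\seps f$ if, in addition, $f$ and $g$ have no common zero.
This amounts to all inequalities in (\ref{chain}) being strict, and
it forces the zeros of $f$ to be simple.

Building on work of Wang and Yeh~\cite{WY05}, Liu and
Wang~\cite{LW07} considered the following two problems, in which the
coefficients $a,b,c,d,b_j$ are polynomials.
\begin{problem}\label{prob-one}
Given $g_1,\ldots,g_k\sep f$, find conditions ensuring that
$F=af+\sum_jb_jg_j$ lies in $\rz$ and satisfies $f\sep F$.
\end{problem}
\begin{problem}\label{prob-two}
Given $g\sep f$, find conditions ensuring that $F=af+bg$ and
$G=cf+dg$ lie in $\rz$ and satisfy $G\sep F$.
\end{problem}

Their main theorem, Theorem~\ref{main} below, answers
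Problem~\ref{prob-one}. They prove it for $k=1$ in three stages.
Common zeros of $f$ and $g_1$ are removed. Then, assuming that $b_1$
is strictly negative at the zeros of $f$, the zeros of $F$ are
located interval by interval. Finally $b_1$ is perturbed, and the
continuous dependence of zeros on coefficients is invoked. The proof
for general $k$ is omitted.

A second proof can be assembled from the classical equivalence between
interlacing and a common sign of the residues in a partial fraction
expansion (see Fisk~\cite[Chapter~1]{Fis06} and
Wagner~\cite[Section~2.3]{Wag11}). One applies it to each $g_j/f$,
adds the residues, and applies it in reverse to $F/f$. This is the
simplest earlier route known to us, and the closest to ours. Its work
lies in the equivalence itself. The usual proof treats simple zeros
first, again interval by interval, and reaches the general case by
cancelling a greatest common divisor or by approximation. See
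\cite[Lemma~2.2]{LZ26} and \cite[Lemma~2.2]{Zha26} for recent
instances of these two reductions.

We keep from that route the observation that poles of the same sign
cannot cancel, and replace the rest by parity. Move a point along the
real line from right to left, and record the number of zeros of $F$
that it has passed minus the number of zeros of $f$. This integer
starts at $0$, ends at a value at most $1$, and can decrease only by a
unit step from an odd value. So it is always $0$ or $1$, which gives
both the reality and the order of the zeros. There is no reduction to
simple zeros, no partial fraction expansion, no approximation, and no
division into cases by degree.

The ingredients are not new. Zero-counting functions are used to
describe interlacing by Chudnovsky and Seymour~\cite{CS07} and by
Zheng, Chen, Liu and Wang~\cite[Section~4]{ZCLW19}. Following signs
along the real line goes back to Sturm's theorem and the Cauchy index,
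whose relation to interlacing is surveyed by Holtz and
Tyaglov~\cite[Section~3]{HT12}. Our contribution is the direct parity
proof made from them, which we have not seen elsewhere.

Section 2 contains the whole proof and relies on none of the results
just cited. In Section 3 we use the same argument to obtain a
necessary and sufficient condition in Problem~\ref{prob-one} and to
treat Problem~\ref{prob-two}.

\section{Main results}
\hspace*{\parindent}
For a nonzero polynomial $p$, let $N_p(x)$ be the number of its zeros
in the interval $(x,+\infty)$, counted with multiplicity. We make
three observations.

First, a standard polynomial $p$ is the product of its monic real
linear factors and a polynomial that is positive on $\mathbb{R}$. Hence
\begin{equation}\label{sign}
\sgn p(x)=(-1)^{N_p(x)}\qquad\text{if } p(x)\ne0.
\end{equation}

Second, for $f,g\in\rz$,
\begin{equation}\label{count}
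g\sep f\quad\Longleftrightarrow\quad
N_f(x)-N_g(x)\in\{0,1\}\ \text{ for all } x\in\mathbb{R}.
\end{equation}
Indeed, continue both lists of zeros with terms $-\infty$, so that
$N_f(x)\ge i$ means $r_i>x$. Then $N_g\le N_f$ says that $s_i\le r_i$
for all $i$, and $N_f\le N_g+1$ says that $r_{i+1}\le s_i$ for all $i$.

Third, let $x$ run {\it from right to left}, as it will throughout.
On passing a point $r$, the function $N_p-N_q$ changes by the
multiplicity of $r$ in $p$ minus its multiplicity in $q$. So it drops
by $m\ge1$ exactly when $p/q$ has a pole of order $m$ at $r$.

\begin{theorem}[{Liu and Wang \cite[Theorems 2.1 and 2.3]{LW07}}]\label{main}
Let $F=af+b_1g_1+\cdots+b_kg_k$ be a nonzero polynomial, where
$a,b_1,\ldots,b_k$ are polynomials of any degrees. Assume that
\begin{enumerate}
\item[(a)] $\deg F\le\deg f+1$;
\item[(b)] $f,g_1,\ldots,g_k\in\rz$, and $g_j\sep f$ for all $j$;
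\item[(c)] the leading coefficients of $F,g_1,\ldots,g_k$ agree in sign;
\item[(d)] $b_1,\ldots,b_k$ are nonpositive at every zero of $f$.
\end{enumerate}
Then $F\in\rz$ and $f\sep F$. If moreover every zero $r$ of $f$ admits
an index $j$ with $g_j\seps f$ and $b_j(r)<0$, then $f\seps F$.
\end{theorem}
\begin{proof}
After negating $(a,f)$ or $(F,a,g_1,\ldots,g_k)$ as needed, $F$, $f$
and all $g_j$ are standard. Consider
$$D=N_F-N_f\qquad\text{and}\qquad
\frac Ff=a+\sum_{j=1}^{k}\frac{b_jg_j}{f}.$$

Suppose that a term $b_jg_j/f$ has a pole at $r$. Then so does
$g_j/f$. Hence $N_f-N_{g_j}$ rises at $r$, and by (\ref{count}) it
rises from $0$ to $1$. Thus the pole of $g_j/f$ is simple, and
$g_j/f>0$ just to the right of $r$ by (\ref{sign}). Since $b_j$ does
not cancel this pole, (d) gives $b_j(r)<0$. So the term has a simple
pole and tends to $-\infty$ as $x\downarrow r$. Terms with no pole at
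$r$ are bounded near $r$. Therefore $F/f$ has a pole exactly where
some term has one, the pole is simple, and $F/f<0$ just to its right.
By (\ref{sign}), this means that
\begin{equation}\label{drop}
\text{\it every drop of $D$ is a drop by $1$ from an odd value.}
\end{equation}

Now $D$ starts at $0$, and its final value is at most
$\deg F-\deg f\le1$. By (\ref{drop}), once $D$ is at or above an even
integer, it never falls below that integer. So $D$ is never negative
and never reaches $2$. In particular $F$ has at least
$\deg f\ge\deg F-1$ real zeros. Nonreal zeros come in pairs, so
$F\in\rz$, and $f\sep F$ by (\ref{count}).

For the last assertion, let $f(r)=0$ and take $j$ as stated. Then $r$
is a simple zero of $f$ and $b_j(r)g_j(r)\ne0$. The $j$th term has a
pole at $r$, hence so does $F/f$, and therefore $F(r)\ne0$.
\end{proof}

\begin{remark}
In \cite{LW07} it is also assumed that $\deg F\ge\deg f$; here this is
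part of the conclusion. That paper further admits the zero polynomial,
by the convention that $0\sep p$ and $p\sep0$ for every $p$ with only
real zeros. This adds nothing to prove: a term with $g_j=0$ can be
deleted, and if $f$ or $F$ is zero, the degree condition there makes
the conclusion a matter of convention.
\end{remark}

\begin{remark}
Condition (a) plays no part in (\ref{drop}). Without it we still have
$D\ge0$. Thus $F$ has at least $\deg f$ real zeros, and the $i$th
largest of them is at least $r_i$ for $i\le\deg f$.
\end{remark}

\begin{example}
Let $f=x^2(x-1)$, $g_1=x(x-1)$, $g_2=x^2$ and
$$F=(2x-1)f-2g_1-2g_2=x(x-2)(2x-1)(x+1).$$
Neither relation $g_j\sep f$ is strict, even after the common factor
$x$ is removed. So the reduction to strict interlacing used for $k=1$
in \cite{LW07} does not carry over word for word. The proof above is
unaffected. As $x$ passes $2,1,\frac12,0,-1$, the function $D$ takes
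the values $0,1,0,1,0,1$, and the double zero of $f$ produces an
ordinary unit drop.
\end{example}

\section{Applications and related topics}
\hspace*{\parindent}
Nothing in this section is needed for Theorem~\ref{main}. We show
what else the argument gives, and recall two standard uses of the
theorem.

\subsection{Residues}
\hspace*{\parindent}
The classical test mentioned in the introduction follows from the same
parity argument, with arbitrary multiplicities. Call a pole
{\it positive} or {\it negative} if it is real and simple and its
residue has that sign.

\begin{proposition}\label{res}
Let $p$ and $q$ be standard, with $q\in\rz$.
\begin{enumerate}
\item[(i)] We have $p\in\rz$ and $q\sep p$ if and only if
$\deg p\le\deg q+1$ and all poles of $p/q$ are negative.
\item[(ii)] We have $p\in\rz$ and $p\sep q$ if and only if
$\deg p\le\deg q$ and all poles of $p/q$ are positive.
\end{enumerate}
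\end{proposition}
\begin{proof}
Put $D=N_p-N_q$, and let $e=1$ in (i) and $e=0$ in (ii). By
(\ref{count}), the first condition says that $p\in\rz$ and $D$ takes
values in $\{e-1,e\}$. By (\ref{sign}), the second says that
$\deg p-\deg q\le e$ and every drop of $D$ is a drop by $1$ from a
value congruent to $e$ modulo $2$. The first clearly implies the second.

Under the second, $D$ starts at $0$ and cannot fall below $e-1$. Nor
can it reach $e+1$, since it could not then end at a value at most
$e$. Its final value shows that $p$ has at least
$\deg q+e-1\ge\deg p-1$ real zeros, so $p\in\rz$.
\end{proof}

This gives the exact condition behind hypothesis (d).
\begin{corollary}
Let $F=af+\sum_jb_jg_j$, where $F,f,g_j$ are standard, $f,g_j\in\rz$
and $g_j\sep f$. For a zero $r$ of $f$, let $w_j(r)\ge0$ be the
residue of $g_j/f$ at $r$. Then $F\in\rz$ and $f\sep F$ if and only if
$\deg F\le\deg f+1$ and $\sum_jb_j(r)w_j(r)\le0$ for every such $r$.
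\end{corollary}
\begin{proof}
By Proposition~\ref{res}~(ii), all poles of $g_j/f$ are positive. So
all poles of $F/f$ are simple, and its residue at $r$ is
$\sum_jb_j(r)w_j(r)$. Now apply Proposition~\ref{res}~(i).
\end{proof}

\subsection{Pairs of polynomials}
\hspace*{\parindent}
The answer to Problem~\ref{prob-two} in \cite[Theorem~2.6]{LW07}
requires $c$ or $d$ to be a positive constant. Positivity on the real
line is enough.

\begin{theorem}\label{pairs}
Let $f$, $g$, $F=af+bg$ and $G=cf+dg$ be standard. Assume that
\begin{enumerate}
\item[(a)] $\deg F\le\deg G+1$;
\item[(b)] $f,g\in\rz$ and $g\sep f$;
\item[(c)] $\Delta=ad-bc$ is nonnegative at every real zero of $G$;
\item[(d)] either $c>0$ on $\mathbb{R}$ and $\deg G\le\deg g+1$, or
$d>0$ on $\mathbb{R}$ and $\deg G\le\deg f$.
\end{enumerate}
Then $F,G\in\rz$ and $G\sep F$. If moreover $g\seps f$ and $\Delta$ is
positive at every zero of $G$, then $G\seps F$.
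\end{theorem}
\begin{proof}
We use Proposition~\ref{res} and the identities
\begin{equation}\label{cramer}
cF=aG-\Delta g,\qquad dF=bG+\Delta f.
\end{equation}
In the first case of (d), the poles of $f/g$ are negative, and so are
those of $G/g=d+cf/g$. Hence $G\in\rz$ and $g\sep G$. The poles of
$g/G$ are then positive, so those of $cF/G=a-\Delta g/G$ are negative.

In the second case, the poles of $g/f$ are positive, and so are those
of $G/f=c+dg/f$. Hence $G\in\rz$ and $G\sep f$. The poles of $f/G$ are
then negative, and so are those of $dF/G=b+\Delta f/G$.

In either case the multiplier $c$ or $d$ is positive at all zeros of
$G$. So the poles of $F/G$ are negative, which gives $F\in\rz$ and
$G\sep F$. Finally, by (\ref{cramer}), a common zero of $F$ and $G$ at
which $\Delta\ne0$ would be a common zero of $f$ and $g$.
\end{proof}

The same proof works if $f=0$ in the first case or $g=0$ in the
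second. In the other degenerate cases admitted in \cite{LW07}, the
degree conditions there force $F=G=0$.

\subsection{Eulerian polynomials and matching polynomials}
\hspace*{\parindent}
The following two deductions are from \cite{LW07}. They show that
vanishing coefficients and multiple zeros arise even in the most
familiar examples.

The Eulerian polynomial $A_n$ has degree $n$ and nonnegative
coefficients, and
$$A_n=nxA_{n-1}+x(1-x)A_{n-1}',\qquad A_1=x.$$
If $A_{n-1}\in\rz$, then its zeros are nonpositive and
$A_{n-1}'\sep A_{n-1}$ by Rolle's theorem. Theorem~\ref{main} gives
$A_n\in\rz$ and $A_{n-1}\sep A_n$. The coefficient $x(1-x)$ vanishes
at the zero $0$ of $A_{n-1}$, so the original proof needs its limiting
argument here. In ours, $D$ simply does not drop at $0$.

The matching polynomial $M(H)$ of a graph $H$ is monic of degree
$|V(H)|$, and for each vertex $v$,
$$M(H)=xM(H-v)-\sum_{u\sim v}M(H-v-u).$$
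Induction and Theorem~\ref{main} give $M(H)\in\rz$ and
$M(H-v)\sep M(H)$, the theorem of Heilmann and Lieb~\cite{HL72}. Here
both the number of summands and the multiplicities are unbounded: the
star with $n$ edges has matching polynomial $x^{n-1}(x^2-n)$.

\end{document}
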